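\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\bu}{\mathbf u}

\title{Linearization of Scalar PDEs by Nonlocal Mappings\\ Implies Linearization by Contact Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetry and conservation law tests for linearizing a scalar PDE search only among contact transformations. This restriction is shown to lose nothing for analytic translation-invariant PDEs of parabolic or Klein--Gordon type near an equilibrium. If the flow on bounded functions is linearized by any smooth mapping, however nonlocal, then the PDE is linearized by an analytic contact transformation. Necessary and sufficient conditions are given through nonlocal conservation laws and through resonant wave amplitudes, and these amplitudes determine the PDE up to a contact transformation. The main step is a B\"acklund theorem for transformations of infinite order. An example shows that the result fails for systems.
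\end{abstract}

\section{Introduction}

Kumei and Bluman \cite{KB,BK} showed how the symmetries of a nonlinear partial differential equation (PDE) decide whether it can be mapped invertibly to a linear PDE. Anco, Bluman and Wolf \cite{ABW} obtained the same information from conservation law multipliers. For a scalar PDE, both methods consider only contact transformations. This is justified by a classical theorem.

\begin{theorem}[B\"acklund \cite{Ba}]
Let $u$ be a scalar and let $p$ be finite. Every invertible transformation of $(x,u,\partial u,\dots,\partial^pu)$-space that preserves the contact conditions is the prolongation of a contact transformation.
\end{theorem}

This theorem, like its analogues for transformations defined only on solutions \cite{AKO}, presupposes a local mapping of finite order. Many linearizations are not of this kind. Poincar\'e normal forms are infinite series in Fourier modes \cite{Ni}. Inverse wave operators linearize nonlinear Klein--Gordon equations for small localized data \cite{ST}. The Koopman approach searches for linearizing maps among arbitrary maps of the phase space \cite{BBKK,GLBK}. A negative answer from the tests of \cite{KB,ABW} says nothing, on its face, about such mappings.

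In this paper we remove the assumption of locality. Write $x=(x_0,x')$ with $x_0=t$ and $x'\in\R^d$. Indices $i,j$ on coordinates run from $0$ to $d$ and are summed when repeated. Derivatives of $u$ are denoted $u_i$ and $u_\alpha$, and $D_i$ are total derivatives. We consider a real scalar PDE
\begin{equation}\label{F}
F[u]=P(D)u-\N[u]=0
\end{equation}
with no explicit dependence on $x$. Here $\N$ is analytic near $0$ and vanishes there to second order. The main results hold for two classes, which include fully nonlinear equations.
\begin{enumerate}
\item[(P)] \emph{Parabolic equations} $u_t=f(u,\partial_{x'}u,\dots,\partial_{x'}^ku)$ with $k$ even. Here $P=p_0-\lambda(p')$, and the leading part of $\lambda(\mathrm i\kappa)$ is negative definite for $\kappa\in\R^d$. If $k=2$, nothing more is assumed. If $k\ge4$, we assume that $d\ge2$ and that $\lambda$ has no terms of odd degree $\ge3$.
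\item[(K)] \emph{Klein--Gordon equations}, that is, second-order equations solved for $u_{tt}$ with $P=p_0^2-|p'|^2+m^2$, where $m>0$ and $d\ge2$.
\end{enumerate}
A contact transformation $(y,u)\to(x,v)$ will be called \emph{normalized} if it has the form
\begin{equation}\label{ct}
x=y-\xi(z),\qquad v=W(z),\qquad v_i=a(z)u_i,\qquad z=(u,u_0,\dots,u_d),
\end{equation}
where
\begin{equation}\label{cc}
dW=a\,(du-u_i\,d\xi_i),\qquad a(0)=1,\quad \xi(0)=0,\quad W(0)=0 .
\end{equation}
It commutes with translations, is invertible near the zero solution, and acts as the identity on infinitesimal perturbations of that solution.

We prove three results.
\begin{enumerate}
\item If a PDE of class (P) or (K) is linearized near $0$ by any smooth mapping of the space of bounded smooth functions, then it is linearized by an analytic transformation \eqref{ct}. A suitable family of nonlocal conservation laws is already enough (Theorem~\ref{lin}).
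\item Two such PDEs with the same linear part are related by a transformation \eqref{ct} if and only if their resonant wave amplitudes agree at real frequencies (Theorem~\ref{equiv}).
\item For a wider class of PDEs, every formal near-identity transformation, with no bound on the order of the derivatives in it, is the expansion of a contact transformation (Theorem~\ref{back}).
\end{enumerate}

Several ingredients are known. Resonant amplitudes are the standard obstructions to normal forms and to additional integrals of motion \cite{Ni,ZS}, and we use the symbols of Gel'fand and Dikii \cite{GD} and the multi-wave expansions of Rosly and Selivanov \cite{RS}. These tools yield a formal series of unbounded differential order. The new point is that, between PDEs of finite order, this series sums to a transformation involving only first derivatives. For second-order parabolic equations with $d=1$, Bryant and Griffiths \cite{BG} deduced linearizability from sufficiently many \emph{local} conservation laws. In field theory, the Galileon duality \cite{dRFT} and its recent extension by de Rham and Tolley \cite{dRT} are the Lorentz-invariant transformations \eqref{ct}, and they were shown there to preserve amplitudes. Our second result gives the converse for massive fields.

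Section two proves the B\"acklund theorem of infinite order. Section three derives the linearization conditions and lists the computational steps. Section four gives examples, and section five discusses the limits of the results.

\section{Use of Transformations of Infinite Order to Construct Mappings}

Fix integers $w,r\ge1$ with $k=wr\ge2$. Give weight $w$ to $p_0$ and to each $t$-derivative, and weight $1$ to $p_1,\dots,p_d$ and to each spatial derivative. In this section \eqref{F} is any equation $\partial_t^ru=f$ in which $f$ depends on the $u_\alpha$ of weight at most $k$ with $\alpha_0<r$. Let $P_*$ be the part of $P$ of weight $k$. We assume:
\begin{enumerate}
\item[(H)] $P$ is irreducible over $\C$, $P_*$ has no repeated factor, and $p_0$ does not divide $P_*$ if $w>1$.
\end{enumerate}
Class (P) satisfies (H) with $(w,r)=(k,1)$, and class (K) with $(w,r)=(1,2)$. Under (H), $P$ has ordinary degree $k\ge2$. Hence the variety $V=\{p\in\C^{d+1}:P(p)=0\}$ lies in no hyperplane.

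\subsection{Formal Mappings and Multi-Wave Solutions}

Let $\A_F$ be the algebra of formal series $b=b_0+b_1+\cdots$, where $b_N$ is a homogeneous complex polynomial of degree $N$ in finitely many of the $u_\alpha$ with $\alpha_0<r$. The equation $F=0$ and its derivatives express every other $u_\alpha$ as an element of $\A_F$, and so the $D_i$ act on $\A_F$. Throughout, $G[v]=0$ denotes a second equation of the same type with the same $P$.

\begin{definition}
A \emph{formal mapping} from $F$ to $G$ is a series $\Phi=u+\Phi_2+\Phi_3+\cdots\in\A_F$ such that $G[\Phi]=0$ in $\A_F$.
\end{definition}

For $\xi\in\A_F^{\,d+1}$ without constant term, set
\[
T_\xi b=\sum_\beta\frac{\xi^\beta}{\beta!}D^\beta b ,
\]
which is the Taylor expansion of $b(x+\xi(x))$. By the Leibniz rule $T_\xi$ is multiplicative. It is the identity modulo terms of higher degree, so it is an automorphism of $\A_F$. The \emph{expansion} of a transformation \eqref{ct} is the series $\Phi=W(T_\xi z)$, where $\xi\in\A_F^{\,d+1}$ is obtained by iterating $\xi=\xi(T_\xi z)$.

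For $q=(q_1,\dots,q_N)\in V^N$ and $I\subset\{1,\dots,N\}$, put
\[
q_I=\sum_{l\in I}q_l,\qquad e_l=\varepsilon_le^{q_l\cdot x},\qquad e_I=\prod_{l\in I}e_l ,
\]
where the $\varepsilon_l$ commute and $\varepsilon_l^2=0$. Write $[N]=\{1,\dots,N\}$. Call $q$ \emph{nonresonant} if $P(q_I)\neq0$ whenever $|I|\ge2$.

Generic $q$ are nonresonant. Indeed, suppose that all sums of $n\ge2$ points of $V$ lay in $V$. Then every sum of $n-1$ points would translate $V$ onto itself. The translations preserving $V$ form a linear subspace. It would contain a translate of $V$ and hence be all of $\C^{d+1}$, which is absurd.

For nonresonant $q$ there is a unique \emph{$N$-wave solution} $u=\sum_{I\ne\emptyset}c_Ie_I$ of $F=0$ with $c_{\{l\}}=1$. It is given by the recursion
\begin{equation}\label{rec}
P(q_I)\,c_I=A_I,\qquad A_I=\text{the coefficient of $e_I$ in }\N[u],\qquad |I|\ge2,
\end{equation}
in which $A_I$ involves only the $c_J$ with $J\subsetneq I$. By uniqueness, \emph{a formal mapping sends the $N$-wave solution of $F$ to that of $G$.}

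If $b\in\A_F$ has no terms of degree less than $N$, then $b[u]=\hat b_N(q)\,e_{[N]}$. The monomials $p^\alpha$ with $\alpha_0<r$ form a basis of $\C[V]$. Therefore the \emph{symbol} $b_N\mapsto\hat b_N$ is a bijection from the homogeneous elements of degree $N$ onto the symmetric elements of $\C[V^N]$. The part of degree $N$ of $P(D)b_N$ has symbol $P(q_{[N]})\hat b_N$.

The next lemma is a geometrical optics estimate. It is here that the finite order of the PDE enters.

\begin{lemma}\label{wkb}
Let $P_*(\pi)=0$ and $\partial P_*/\partial p_0(\pi)\ne0$, and let $\pi_0\neq0$ if $w>1$. Then $V$ contains a curve $p(s)=\big(s^w(\pi_0+O(1/s)),\,s\pi'\big)$, $s\to\infty$. For generic $q\in V^N$ and large $s$, the tuple $(q,p(s))$ is nonresonant, and its $(N+1)$-wave solution has the form
\[
u+e_*\exp S,\qquad e_*=\varepsilon_*e^{p(s)\cdot x},\qquad S=\sum_{I\neq\emptyset}S_I(s)\,e_I,\qquad S_I(s)=O(s),
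\]
where $u$ is the $N$-wave solution for $q$.
\end{lemma}

\begin{proof}
The curve exists by the implicit function theorem. Let $g$ be the gradient of $P_*$ at $\pi$ with respect to the variables of weight one. If $w=1$, then $g\ne0$ by hypothesis. If $w>1$, Euler's identity gives $\pi'\cdot g=-w\pi_0\,\partial P_*/\partial p_0(\pi)\neq0$. Since $V$ lies in no hyperplane, generic $q$ satisfy $q_I\cdot g\ne0$ for all $I\neq\emptyset$. Since $P(p(s))=0$,
\begin{equation}\label{den}
P(p(s)+q_I)=s^{k-1}\,q_I\cdot g+O(s^{k-2}).
\end{equation}
This proves nonresonance.

The coefficient of $e_*$ in the solution is $1$ plus a nilpotent element, so it can be written as $\exp S$. It satisfies the linearized equation
\[
\sum_\alpha \frac{\partial F}{\partial u_\alpha}[u]\;e^{-\vartheta}D^\alpha e^{\vartheta}=0,\qquad \vartheta=p\cdot x+S .
\]
Each $e^{-\vartheta}D^\alpha e^\vartheta$ is a sum of products of factors $D^\beta\vartheta$ whose nonzero multi-indices $\beta$ add up to $\alpha$. Take the coefficient of $e_I$. The terms containing $S_I$ sum to $P(p+q_I)S_I$. The other terms contain only $S_J$ with $J\subsetneq I$, and these are $O(s)$ by induction. In those terms each factor is $O(s^{\,\mathrm{weight}(\beta)})$, so each product is $O(s^k)$. Now \eqref{den} gives $S_I=O(s)$.
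\end{proof}

\subsection{Reduction to a Contact Transformation}

Let $\delta$ be the exterior derivative on $\A_F$. One-forms are series $\sum b_\alpha\,\delta u_\alpha$ over $\alpha_0<r$, graded by the degree of the coefficients, with finitely many terms in each degree.

\begin{prop}\label{var}
Let $\Phi$ be a formal mapping. Then there are $a,\xi_i\in\A_F$, where $a-1$ and $\xi_i$ have no constant term and $\xi_0=0$ if $w>1$, such that
\begin{equation}\label{key}
\delta\Phi=a\sum_\beta\frac{\xi^\beta}{\beta!}\,\delta u_\beta .
\end{equation}
\end{prop}

Thus a variation of $\Phi$ at the point $x$ depends only on the variation of $u$ at the single point $x+\xi$.

\begin{proof}
Start with $a=1$ and $\xi=0$. Suppose that the left side of \eqref{key} minus the right side is $M+(\text{higher degree})$, where $M=\sum b_\alpha\delta u_\alpha$ is homogeneous of degree $N\ge1$. Put $\hat M(q;p)=\sum\hat b_\alpha(q)p^\alpha$. We claim that $\hat M$ has weight at most one in $p$.

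Suppose that it has weight $n\ge2$, with leading part $M_*$. For generic $\pi'$ the polynomial $P_*(\cdot,\pi')$ has $r$ simple roots, and these are nonzero if $w>1$. The degree of $M_*$ in $p_0$ is less than $r$. So there is a point $\pi$ as in Lemma~\ref{wkb} with $M_*(\cdot\,;\pi)\not\equiv0$. For generic $q$, the quantity $\hat M(q;p(s))$ then grows like $s^n$.

Now $\Phi$ sends the $(N+1)$-wave solution of $F$ to that of $G$. Comparing coefficients of $e_*$ gives
\[
\exp S^G=a\,e^{p\cdot\xi}\,T_\xi(\exp S^F)+\hat M(q;p)\,e_{[N]},
\]
where $a$ and $\xi$ are evaluated on the $N$-wave solution of $F$. The map $T_\xi$ is multiplicative, and $e_{[N]}e_l=0$ for all $l$. Taking logarithms therefore gives
\[
S^G=\log a+p\cdot\xi+T_\xi S^F+\hat M(q;p)\,e_{[N]} .
\]
The terms $S^F$ and $S^G$ are $O(s)$ by Lemma~\ref{wkb}. So is $p\cdot\xi$, because $\xi_0=0$ if $w>1$. Hence $\hat M(q;p(s))=O(s)$, a contradiction.

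It follows that $M=b\,\delta u+\eta_i\,\delta u_i$, with $\eta_0=0$ if $w>1$. Replacing $(a,\xi)$ by $(a+b,\xi+\eta)$ removes $M$ and changes nothing else in degrees up to $N$. Induction on $N$ completes the proof.
\end{proof}

\begin{theorem}[B\"acklund theorem for transformations of infinite order]\label{back}
Assume {\rm(H)}. There is at most one formal mapping from $F$ to $G$. If it exists, it is the expansion of a unique normalized contact transformation \eqref{ct}, with $\xi,W,a$ real formal power series in $z$. If $w>1$, then $\xi_0=0$ and these series do not involve $u_0$.

If $P$ is not homogeneous, then the series converge, and \eqref{ct} maps $F=0$ invertibly to $G=0$ near the zero solution. Conversely, the expansion of any normalized contact transformation from $F=0$ to $G=0$ is a formal mapping.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} If two formal mappings first differ by a term $b_N$, then $P(q_{[N]})\hat b_N=0$, so $b_N=0$. In particular $\Phi$ is real. The functions $1,p_0,\dots,p_d$ are linearly independent on $V$, so \eqref{key} determines $a$ and $\xi$ degree by degree. Hence they are real too.

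\emph{Contact property.} Put $U=T_\xi u$ and $U_i=T_\xi u_i$. Then \eqref{key} is equivalent to
\begin{equation}\label{th}
\delta\Phi=a\,\theta,\qquad \theta=\delta U-U_i\,\delta\xi_i .
\end{equation}
Applying $\delta$ gives $\delta a\wedge\theta=a\,\delta U_i\wedge\delta\xi_i$.

The linear parts of $U,U_0,\dots,U_d$ are independent. Complete them to a basis of the linear elements by some of the $u_\alpha$, denoted $\zeta_\nu$. Then $U,U_i,\zeta_\nu$ are formal coordinates on $\A_F$. Contracting the last identity with $Z=\partial/\partial\zeta_\nu$ gives
\[
(Za)\,\theta+U_i\,(Z\xi_i)\,\delta a+a\,(Z\xi_i)\,\delta U_i=0 .
\]
Consider the lowest degree in which one of $Za$, $Z\xi_i$ has a nonzero term. In that degree the middle term does not contribute, and we obtain a nontrivial linear relation among the linear parts of $\delta U,\delta U_i$. This is impossible. Hence $Za=Z\xi_i=0$, and $Z\Phi=0$ by \eqref{th}. If $w>1$, then $\xi_0=0$, and the same argument applies to $Z=\partial/\partial U_0$.

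So $a$, $\xi$ and $\Phi$ are power series in $(U,U_i)=T_\xi z$. Writing $\Phi=W(T_\xi z)$ turns \eqref{th} into \eqref{cc}. Conversely, \eqref{cc} implies \eqref{key} for the expansion of any transformation \eqref{ct}, which proves that the transformation is unique.

\emph{Convergence.} Let $P$ be non-homogeneous, and let $P^{\rm top}$ be its part of ordinary degree $k$. Neither $P^{\rm top}(p)$ nor any $P(np)$ with $n\ge2$ vanishes identically on $V$, since it would then be a constant multiple of $P$. Choose $\bar q\in V$ at which none of them vanishes. Then $|P(np)|\ge cn^k$ for some $c>0$, all $n\ge2$, and all $p$ in a ball around $\bar q$. Choose affinely independent points $q_1,\dots,q_{d+2}$ of $V$ in this ball. By convexity,
\begin{equation}\label{nsd}
\Big|P\Big(\sum_l\nu_lq_l\Big)\Big|\ge c|\nu|^k\qquad\text{for all multi-indices $\nu$ with }|\nu|\ge2 .
\end{equation}

Now treat $e_1,\dots,e_{d+2}$ as ordinary, non-nilpotent variables with $D_ie_l=q_{l,i}e_l$. By \eqref{nsd}, $F=0$ has a unique power series solution $u(e)=\sum e_l+O(e^2)$. It converges. To see this, put $u(\rho e)=\rho\sum e_l+h$ and use the norm $\sum_{|\nu|\ge2}|\nu|^k|h_\nu|$. Derivatives of order at most $k$ map this space boundedly into the Banach algebra of absolutely summable series. By \eqref{nsd}, the map $h\mapsto P(D)^{-1}\N[\rho\sum e_l+h]$ is then a contraction of a small ball when $\rho$ is small. In the same way $G=0$ has a convergent solution $v(e)$, and $\Phi[u]=v$ by uniqueness.

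On series in $e$, the map $T_\xi$ is the substitution $e_l\mapsto\tilde e_l=e_l\exp(q_l\cdot\xi)$. Evaluating \eqref{key} on the variation $e_l\,\partial u/\partial e_l$ gives
\begin{equation}\label{impl}
\frac{\partial v}{\partial e_l}(e)=a\,\exp(q_l\cdot\xi)\,\frac{\partial u}{\partial e_l}(\tilde e),\qquad l=1,\dots,d+2 .
\end{equation}
These are $d+2$ analytic equations for $(a,\xi)$. At $e=0$, $a=1$, $\xi=0$, their Jacobian has rows $(1,q_l)$ and is invertible. So $a[u]$ and $\xi[u]$ converge as series in $e$. Hence so does $T_\xi z=(u,Du)(\tilde e)$, and its linear part $\sum e_l(1,q_l)$ is invertible. Therefore $a$, $\xi$ and $W=v$ are analytic functions of $z$.

\emph{Action on the equations.} Let $\Psi$ be the prolongation of a transformation \eqref{ct}, and let $\Phi$ be its expansion. Contracting \eqref{key} with $D_j$ gives $D_j\Phi=aU_j$. The chain rule $D_jT_\xi b=(\delta_{ij}+D_j\xi_i)T_\xi D_ib$ then gives $D^\beta\Phi=T_\xi(\Psi^*v_\beta)$ for all $\beta$. Hence $G[\Phi]=T_\xi(\Psi^*G)$. So $G[\Phi]=0$ if and only if the analytic function $\Psi^*G$ vanishes modulo $F=0$ and its derivatives. In that case $\Psi^*:\A_G\to\A_F$ is the identity modulo terms of higher degree. It is therefore bijective, and $\Psi^{-1}$ maps $G=0$ to $F=0$.
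\end{proof}

\section{Use of Nonlocal Conservation Laws to Construct Linearizations}

From now on the PDEs belong to class (P) or (K). In both classes $P$ is non-homogeneous, so all of Theorem~\ref{back} applies.

\subsection{Resonances and Amplitudes}

For $N\ge2$, the set of \emph{resonances} is $X_N=\{q\in V^N:P(q_{[N]})=0\}$. A resonance is \emph{primitive} if $P(q_I)\neq0$ for $2\le|I|<N$. A point $p\in V$ is \emph{physical} if $p'\in\mathrm i\R^d$, and a resonance is physical if all its $q_l$ are.

\begin{definition}
The \emph{amplitude} $A_N^F$ is the rational function $A_{[N]}$ on $V^N$ defined by \eqref{rec}. It is regular at every primitive resonance.
\end{definition}

In field theory, the restriction of $A^F_N$ to $X_N$ is the $(N+1)$-point tree amplitude.

\begin{lemma}\label{geo}
\begin{enumerate}
\item[(i)] Every element of $\C[V^N]$ that vanishes on $X_N$ is divisible by $P(q_{[N]})$.
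\item[(ii)] Primitive resonances are Zariski dense in $X_N$.
\item[(iii)] Physical primitive resonances are Zariski dense in $X_N$, except in class {\rm(K)} with $N=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Class} (P). Here $V\cong\C^d$. With $q_l'=\mathrm i\kappa_l$, the function $P(q_{[N]})$ becomes the real polynomial
\[
\Delta_N=\sum\lambda(\mathrm i\kappa_l)-\lambda\Big(\mathrm i\sum\kappa_l\Big).
\]
Its leading form has opposite signs at $(\kappa,\kappa,0,\dots,0)$ and $(\kappa,-\kappa,0,\dots,0)$, so $\Delta_N$ changes sign. If $d=1$ and $N=2$, then $X_2$ is a hyperbola or a pair of distinct real lines, and the lemma is clear. If $d=1$ and $N\ge3$, the leading form is a quadratic form of rank $N$, so $\Delta_N$ is irreducible.

We show that $\Delta_N$ is also irreducible if $d\ge2$. It suffices to treat its leading form, with $\kappa_3=\dots=\kappa_N=0$ and $\kappa_1,\kappa_2$ restricted to a real plane. A definite binary form has at least two distinct complex linear factors. So in suitable complex coordinates $(X,Y)$ the leading part of $\lambda$ on this plane is $X^\mu Y^\nu$ plus terms of higher degree in $X$, where $\mu,\nu\ge1$ and $\mu+\nu=k$. Taking terms of lowest degree in $X_1,X_2$, it suffices to show that
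\[
h=X_3^\mu Y_3^\nu-X_1^\mu Y_1^\nu-X_2^\mu Y_2^\nu,\qquad X_3=X_1+X_2,\quad Y_3=Y_1+Y_2,
\]
is irreducible.

If $h$ were reducible, the curve $h=0$ of bidegree $(\mu,\nu)$ in $\mathbb P^1\times\mathbb P^1$ would have a singular point, because its two parts would meet. At such a point the products $X_l^{\mu-1}Y_l^\nu$ and $X_l^\mu Y_l^{\nu-1}$ are independent of $l=1,2,3$. At most one $X_l$ and at most one $Y_l$ vanish, so both products are nonzero. Hence $Y_l=cX_l$ for a constant $c\neq0$, and $X_1^{k-1}=X_2^{k-1}=X_3^{k-1}\ne0$. Then $|X_1|=|X_2|=|X_1+X_2|$, so $X_3/X_1$ is a primitive sixth root of unity. This forces $6\mid k-1$, which is impossible for even $k$.

Irreducibility gives (i). It also gives (ii), since $\Delta_N$ involves every $\kappa_l$ while $P(q_I)\not\equiv0$ omits one of them. The real zero set of a polynomial that changes sign has codimension one, and this gives (iii).

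\emph{Class} (K). Put $\langle p,p\rangle=|p'|^2-p_0^2$, so that $V$ is the smooth quadric $\langle p,p\rangle=m^2$. Project $X_N$ to $V^{N-1}$ and put $\sigma=q_{[N-1]}$. The fibre is
\begin{equation}\label{fib}
C_\sigma=\Big\{-\tfrac12\sigma+\eta:\ \langle\eta,\sigma\rangle=0,\quad\langle\eta,\eta\rangle=m^2-\tfrac14\langle\sigma,\sigma\rangle\Big\}.
\end{equation}
If $\langle\sigma,\sigma\rangle\ne0,4m^2$, this is a smooth connected quadric of dimension $d-1\ge1$, cut out transversally in $V$. So the part of $X_N$ lying over this open set is smooth, reduced and irreducible.

For $N=2$ that part is all of $X_N$. For $N\ge3$ the remainder has dimension at most $Nd-2$. Indeed, it lies over a proper subvariety, its fibres have dimension at most $d-1$ unless $\sigma=0$, and the locus $\sigma=0$ has codimension at least $d$. Every component of $X_N$ has dimension $Nd-1$. Hence $X_N$ is a reduced irreducible divisor in the smooth variety $V^N$, which gives (i). It dominates $V^{N-1}$ whichever factor is omitted, which gives (ii).

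For $N\ge3$, take distinct physical $q_1,\dots,q_{N-1}$ of positive frequency. Then $\langle\sigma,\sigma\rangle>4m^2$, and \eqref{fib} contains physical points. So $X_N$ has a smooth real point, which gives (iii).
\end{proof}

In class (K) there are no physical resonances with $N=2$. The missing information is recovered from the poles of higher amplitudes.

\begin{lemma}\label{three}
In class {\rm(K)}, if $A_N^F=A_N^G$ on $X_N$ for $N=3$ and $N=4$, then $A_2^F=A_2^G$ on $X_2$.
\end{lemma}

\begin{proof}
Put $\sigma_l=q_{[l]}$, and let $Z_N\subset X_N$ be the set where $\sigma_2,\dots,\sigma_N$ all lie in $V$. By \eqref{fib} it is an iterated bundle of connected quadrics, so it is irreducible. For $\sigma\in V$, no point of $C_\sigma$ is parallel to $\sigma$, and $\langle\cdot,\chi\rangle$ is constant on $C_\sigma$ only if $\chi$ is parallel to $\sigma$.

Let $N=3$ or $4$ and $2\le|I|<N$. We claim that $P(q_I)\not\equiv0$ on $Z_N$ unless $I$ is an initial segment $[l]$. Suppose first that $I$ contains exactly one of the indices $1,2$, say $1$. Then $q_I=q_1+\chi$, where $\chi$ is $q_3$, $q_4$ or $q_3+q_4$, and generically $\chi$ is not parallel to $\sigma_2$. Moving $q_1$ in $-C_{\sigma_2}$, with $\sigma_2,q_3,q_4$ fixed, changes $P(q_I)$. In the remaining cases $q_I=\chi+q_4$, where $\chi$ is $q_3$ or $\sigma_2$. Neither is parallel to $\sigma_3$, so moving $q_4$ in $C_{\sigma_3}$ changes $P(q_I)$. This proves the claim.

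The recursion \eqref{rec} writes $A_N$ as a sum over rooted trees, with one denominator $P(q_I)$ for each internal edge. Multiply $A_N$ by the product of all $P(q_I)$ with $2\le|I|<N$, and restrict to $Z_N$. Only the tree containing all the edges $[2],\dots,[N-1]$ survives. By the claim, the products
\[
\Pi_N=\prod_{l=2}^NA_2(\sigma_{l-1},q_l)
\]
for $F$ and for $G$ therefore agree on $Z_N$.

Each map $q\mapsto(\sigma_{l-1},q_l)$ sends $Z_N$ onto $X_2$. If $\Pi_3\equiv0$, then irreducibility of $Z_3$ gives $A_2^F=0=A_2^G$ on $X_2$. Otherwise we cancel $\Pi_3$ from $\Pi_4=\Pi_3\,A_2(\sigma_3,q_4)$ and obtain $A_2^F=A_2^G$.
\end{proof}

\subsection{Necessary and Sufficient Linearization Conditions}

Let $\X=C_b^\infty(\R^d)^r$ be the Fr\'echet space of Cauchy data with all derivatives bounded. Its elements are $\bu=u$ in class (P) and $\bu=(u,u_t)$ in class (K). Near $0$ the PDE is a vector field $\bu_t=\mathbf F(\bu)$ on $\X$, with linear part $\mathbf L$. A map is called \emph{smooth} if all its iterated directional derivatives exist and are jointly continuous. A smooth map on a H\"older space, for instance, restricts to a smooth map on $\X$. For physical $p$, let $\mathbf e_p$ be the Cauchy data of $e^{p\cdot x}$ at $t=0$.

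\begin{definition}
A \emph{nonlocal conservation law} for a physical $p\in V$ is a smooth complex-valued function $\mathcal I$ near $0\in\X$ such that
\[
d\mathcal I(\bu)\,\mathbf F(\bu)=p_0\,\mathcal I(\bu),\qquad d\mathcal I(0)\,\mathbf e_p\ne0 .
\]
A \emph{smooth linearization} is a smooth map $\Theta$ from a neighbourhood of $0\in\X$ into the bounded continuous Cauchy data, such that $\Theta(0)=0$, $d\Theta(0)$ is the inclusion, and $d\Theta(\bu)\mathbf F(\bu)=\mathbf L\Theta(\bu)$ as distributions.
\end{definition}

The first condition says that $e^{-p_0t}\mathcal I$ is constant on solutions. The normalization of $\Theta$ is harmless: a diffeomorphism carrying the flow to any linear flow is brought to this form by subtracting $\Theta(0)$ and composing with $d\Theta(0)^{-1}$. No locality, analyticity or translation invariance is required of $\mathcal I$ or $\Theta$.

We first treat mappings between two nonlinear PDEs.

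\begin{theorem}[Conditions for the existence of an invertible mapping]\label{equiv}
Let $F$ and $G$ belong to class {\rm(P)} or {\rm(K)} and have the same linear part. The following are equivalent.
\begin{enumerate}
\item[(a)] An analytic normalized contact transformation maps $F=0$ to $G=0$.
\item[(b)] There is a formal mapping from $F$ to $G$.
\item[(c)] $A_N^F=A_N^G$ at every physical primitive resonance, for every $N\ge2$.
\end{enumerate}
These conditions hold if there is a smooth map $\Theta$ near $0\in\X$, with values in $\X$ and commuting with spatial translations, such that $\Theta(0)=0$, $d\Theta(0)=\mathrm{id}$ and $d\Theta(\bu)\mathbf F(\bu)=\mathbf G(\Theta(\bu))$. In class {\rm(P)} they are equivalent to the existence of such a map.
\end{theorem}

\begin{proof}
Theorem~\ref{back} shows that (a) and (b) are equivalent. By Lemmas~\ref{geo} and~\ref{three}, (c) is equivalent to $A_N^F=A_N^G$ on $X_N$ for all $N$.

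Let $\Phi=u+\cdots\in\A_F$ satisfy $G[\Phi]=R+(\text{higher degree})$, with $R$ homogeneous of degree $N\ge2$. Apply $\Phi$ to the $N$-wave solution of $F$. For $I\ne[N]$, the coefficient of $e_I$ in the result is $c_I^G$. The coefficient of $e_{[N]}$ is $c^F_{[N]}+h$, where $h$ is regular at primitive resonances. Substitution in $G$ gives
\begin{equation}\label{obs}
\hat R=A_N^F-A_N^G+P(q_{[N]})\,h .
\end{equation}
If (b) holds, we may take $R=0$, and (c) follows. If (c) holds, then $\hat R$ vanishes on $X_N$. By Lemma~\ref{geo}(i), $\hat R=-P(q_{[N]})\hat b$ for some homogeneous $b$ of degree $N$. Replacing $\Phi$ by $\Phi+b$ removes $R$. Induction, starting from $\Phi=u$, gives (b).

Next let $q$ be a physical primitive resonance, and put $\sigma=q_{[N]}$. In both classes $\gamma=\partial P/\partial p_0(\sigma)$ is nonzero. Then $F=0$ has the solution
\begin{equation}\label{sec}
u=\sum_{\emptyset\ne I\subsetneq[N]}c^F_Ie_I+\gamma^{-1}A_N^F(q)\,t\,e_{[N]} .
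\end{equation}
For each $t$, its Cauchy data are a polynomial in the nilpotent $\varepsilon_l$ with coefficients in the complexification of $\X$. The Taylor series of a smooth map can be evaluated on such data, and identities between smooth maps pass to their Taylor series. So $\Theta$ sends \eqref{sec} to a solution $v$ of $G=0$.

Since $\Theta$ commutes with spatial translations, its Taylor coefficients send spatial plane waves to plane waves with the summed wave vector. Hence $v$ is a combination of the $e_I$ with constant coefficients, plus the term $\gamma^{-1}A_N^F(q)\,t\,e_{[N]}$. By \eqref{rec}, the coefficients with $I\neq[N]$ equal $c_I^G$. The coefficient of $e_{[N]}$ in $G[v]=0$ now gives $A_N^F(q)=A_N^G(q)$.

Finally, assume (a) in class (P). By Theorem~\ref{back} the transformation fixes $t$ and does not involve $u_t$. It therefore defines the map
\[
\Theta(u)=W(u,\nabla u)\circ\big(\mathrm{id}-\xi(u,\nabla u)\big)^{-1}.
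\]
This map is smooth, because composition and inversion are smooth for diffeomorphisms of $\R^d$ that differ from the identity by a small element of $C_b^\infty$ \cite{MM}.
\end{proof}

When the target is linear, translation invariance of the mapping can be dropped.

\begin{theorem}[Conditions for the existence of a linearization]\label{lin}
For a PDE $F=0$ of class {\rm(P)} or {\rm(K)}, the following are equivalent.
\begin{enumerate}
\item[(a)] An analytic normalized contact transformation maps $F=0$ to $P(D)v=0$.
\item[(b)] The amplitudes of $F$ vanish at all physical primitive resonances.
\item[(c)] $F$ admits a nonlocal conservation law for every physical $p\in V$.
\end{enumerate}
These conditions hold whenever $F$ has a smooth linearization. In class {\rm(P)} they are equivalent to the existence of one.
\end{theorem}

\begin{proof}
A linear PDE has zero amplitudes, so (a) and (b) are equivalent by Theorem~\ref{equiv}. That theorem also gives a smooth linearization from (a) in class (P).

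Assume (c). Take $q$ and $\sigma$ as in \eqref{sec}, and let $\mathcal I$ be a conservation law for $\sigma$. Evaluate the Taylor series of $\mathcal I$ on the Cauchy data of \eqref{sec}. By multilinearity, the coefficient of $\varepsilon_1\cdots\varepsilon_N$ is
\[
e^{\sigma_0t}\big(\gamma^{-1}A_N^F(q)\,t\;d\mathcal I(0)\mathbf e_\sigma+\text{const}\big).
\]
Since $e^{-\sigma_0t}\mathcal I$ is constant, $A_N^F(q)=0$. This proves (b).

For the remaining implications, let $\mathcal M$ be a fixed generalized limit of averages over large cubes in $\R^d$. For a polynomial $Q$ and $p'\in\mathrm i\R^d$,
\begin{equation}\label{mean}
\mathcal M\big(e^{-p'\cdot x'}Q(\partial)h\big)=Q(p')\,\mathcal M\big(e^{-p'\cdot x'}h\big)
\end{equation}
whenever $h$ and $Q(\partial)h$ are bounded. This follows by convolving with a test function. Put $\rho_0[v]=v$ in class (P) and $\rho_0[v]=v_t+p_0v$ in class (K). By \eqref{mean}, $\ell_p=\mathcal M(e^{-p'\cdot x'}\rho_0)$ satisfies $\ell_p\mathbf L=p_0\ell_p$. Also $\ell_p(\mathbf e_p)$ equals $1$ or $2p_0$, which is nonzero. So for any smooth linearization $\Theta$, the functions $\ell_p\circ\Theta$ satisfy (c).

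Assume (a). The multiplier $e^{-p\cdot x}$ gives a local conservation law of $P(D)v=0$ with density $e^{-p\cdot x}\rho_0[v]$. Regard it as a closed $d$-form and pull it back by \eqref{ct}. We obtain a local conservation law of $F=0$ whose density and fluxes are $e^{-p\cdot y}$ times analytic functions of finitely many derivatives of $u$. Its density $e^{-p\cdot y}\rho[u]$ has $\rho=\rho_0+O(u^2)$. By \eqref{mean}, $\mathcal I=\mathcal M(e^{-p'\cdot y'}\rho[u])$ satisfies (c).
\end{proof}

For the heat operator, periodic functions of one fixed period suffice.

\begin{cor}\label{torus}
If $P(D)=\partial_t-\Delta$, then Theorems~\ref{equiv} and~\ref{lin} remain true with $\X=C^\infty(\R^d/2\pi\mathbb Z^d)$ and with ``physical'' meaning $p'\in\mathrm i\mathbb Z^d$.
\end{cor}

\begin{proof}
Only Lemma~\ref{geo}(iii) needs to be checked. Here $X_N$ is the rational quadratic cone $\sum_{l<n}\kappa_l\cdot\kappa_n=0$. It is either a pair of rational lines or an irreducible cone with the smooth rational point $(\kappa,0,\dots,0)$. So its rational points are Zariski dense, and by scaling so are its integer points.
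\end{proof}

\subsection{Computational Steps}

\textbf{Step 1:} Compute $A_2,A_3,\dots$ from \eqref{rec} and restrict them to the resonances. One nonzero value at a primitive resonance, physical or not, excludes every smooth linearization by \eqref{obs}. The same conclusion follows if the symmetry test \cite{KB} or the multiplier test \cite{ABW} finds no linearizing contact transformation.

\textbf{Step 2:} If a linearization exists, choose $q_1,\dots,q_{d+2}$ as in \eqref{nsd} and compute the convergent solution $u(e)$. The linear target has $v=\sum e_l$. After renaming $\tilde e$ as $e$, the equations \eqref{impl} give the transformation in parametric form:
\[
\log a+q_l\cdot\xi=-\log\frac{\partial u}{\partial e_l},\qquad W=\sum_le_l\exp(-q_l\cdot\xi),\qquad z=(u,Du).
\]
The first equations are a linear system for $\log a$ and $\xi$.

\section{Examples}

\subsection{Burgers' Equation and Viscous Hamilton--Jacobi Equations}

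Consider $u_t=\Delta u+H(\nabla u)$, with $H=H_2+H_3+\cdots$ analytic. The amplitude $A_2=2H_2(q_1',q_2')$ vanishes on the cone $q_1'\cdot q_2'=0$ only if $H_2=c|\nabla u|^2$. The equation with $H=H_2$ is then linearized by $v=(e^{cu}-1)/c$, read as $v=u$ if $c=0$, so its amplitudes vanish.

If $H_N$ is the first further nonzero term, then $A_N=N!\,H_N(q_1',\dots,q_N')$ on $X_N$. This polynomial has degree one in each $q_l'$, and so does $\sum_{l<n}q_l'\cdot q_n'$. Divisibility would force a constant quotient, which is impossible for $N\ge3$. So a smooth linearization exists, on bounded or on periodic functions, only for $H=c|\nabla u|^2$.

For Burgers' equation $u_t=u_{xx}-uu_x$, the amplitude $A_2=-(q_1'+q_2')$ is nonzero at the resonance $q_1'=0$, $q_2'=\mathrm i$. So there is no smooth linearization on bounded or on periodic functions. This is consistent with the Hopf--Cole transformation, which uses a potential of $u$ and is therefore unbounded when $u$ has nonzero mean.

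\subsection{A Fully Nonlinear Diffusion Equation}

The transformation $x'=y'+\nabla u$, $v=u+\frac12|\nabla u|^2$ has the form \eqref{ct} with $a=1$. It maps
\[
u_t=\operatorname{tr}\big(\nabla^2u\,(1+\nabla^2u)^{-1}\big)
\]
to the heat equation. For $d=1$, Lagrange inversion gives its expansion
\[
\Phi=u+\sum_{N\ge2}\frac{(-1)^{N-1}}{N!}D_x^{N-2}\big(u_x^N\big).
\]
This series contains derivatives of every order. So the formal mapping in Theorem~\ref{back} need not terminate or have bounded order.

\subsection{Lorentz-Invariant Klein--Gordon Equations}

Let two Lorentz-invariant equations of class (K) have the same mass and the same physical amplitudes. The transformation given by Theorem~\ref{equiv} is unique, so it commutes with the Lorentz group. Hence $W$ and $a$ are functions of $u$ and $\partial_\mu u\,\partial^\mu u$, and $\xi^\mu$ is such a function times $\partial^\mu u$. These are the dualities of \cite{dRT}. There are thus no other ways for two such equations to share their tree amplitudes.

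For $\Box u+m^2u=gu^N+O(u^{N+1})$ with $g\ne0$, we have $A_N=N!\,g$. So there is no smooth linearization on bounded functions, although there is one on small localized data \cite{ST}.

\subsection{A System with a Linearization That Is Not a Point Transformation}

Let $u$ and $\phi$ solve the one-dimensional heat equation, and put $v(t,x)=u(t,x+\phi(t,x))$. Then
\begin{equation}\label{sys}
v_t=\frac1{1+\phi_x}\Big(\frac{v_x}{1+\phi_x}\Big)_x+\frac{v_x\phi_{xx}}{1+\phi_x},\qquad \phi_t=\phi_{xx}.
\end{equation}
The map $(v,\phi)\mapsto(v\circ(\mathrm{id}+\phi)^{-1},\phi)$ is a smooth linearization of this system on $C_b^\infty$.

The diffusion matrix of \eqref{sys} has eigenvalues $(1+\phi_x)^{-2}$ and $1$. A point transformation to a linear parabolic system preserves the characteristics $t=\text{const}$. It conjugates the diffusion matrix and multiplies it by a scalar, so it preserves the ratio of the eigenvalues. For a linear target this ratio would be a function of $(t,x,v,\phi)$ alone, whereas here it depends on $\phi_x$. Hence no such point transformation exists, and Theorem~\ref{lin} does not extend to systems.

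\section{Concluding Remarks}

For the classes (P) and (K), the methods of \cite{KB,BK,ABW} are complete in a strong sense. If they find no linearization, then no smooth change of variables in the phase space of bounded functions linearizes the PDE near the equilibrium.

The theorems assert that a contact linearization exists. They do not assert that a given nonlocal linearization is a contact transformation. For example, $u\mapsto u+(\mathcal Mu)^2$ commutes with the heat flow. It is also essential that the phase space contain non-decaying waves, as section~4.3 shows.

Some cases are not settled here. When $P$ is homogeneous, as for the massless wave equation, Theorem~\ref{back} gives a formal contact transformation, but our proof of convergence does not apply. Theorem~\ref{back} covers many dispersive equations and higher-order equations with $d=1$, but for these the passage from real to complex resonances in Lemma~\ref{geo} needs a separate study. For systems, \eqref{sys} shows that different components can be evaluated at different points. It would be interesting to know whether all smooth linearizations of systems can be built from mappings of this kind and finite-order ones.

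\begin{thebibliography}{99}
\bibitem{ABW} S. Anco, G. Bluman and T. Wolf, Invertible mappings of nonlinear PDEs to linear PDEs through admitted conservation laws, \emph{Acta Appl. Math.} 101 (2008), 21--38; arXiv:0712.1835.
\bibitem{AKO} I. M. Anderson, N. Kamran and P. J. Olver, Internal, external, and generalized symmetries, \emph{Adv. Math.} 100 (1993), 53--100.
\bibitem{Ba} A. V. B\"acklund, Ueber Fl\"achentransformationen, \emph{Math. Ann.} 9 (1876), 297--320.
\bibitem{BK} G. Bluman and S. Kumei, Symmetry-based algorithms to relate partial differential equations: I. Local symmetries, \emph{European J. Appl. Math.} 1 (1990), 189--216.
\bibitem{BBKK} S. L. Brunton, M. Budi\v si\'c, E. Kaiser and J. N. Kutz, Modern Koopman theory for dynamical systems, arXiv:2102.12086.
\bibitem{BG} R. L. Bryant and P. A. Griffiths, Characteristic cohomology of differential systems II: Conservation laws for a class of parabolic equations, \emph{Duke Math. J.} 78 (1995), 531--676.
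\bibitem{dRFT} C. de Rham, M. Fasiello and A. J. Tolley, Galileon duality, arXiv:1308.2702.
\bibitem{dRT} C. de Rham and A. J. Tolley, Diffeomorphic scalar duality, arXiv:2606.25154.
\bibitem{GD} I. M. Gel'fand and L. A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, \emph{Russian Math. Surveys} 30:5 (1975), 77--113.
\bibitem{GLBK} C. Gin, B. Lusch, S. L. Brunton and J. N. Kutz, Deep learning models for global coordinate transformations that linearize PDEs, arXiv:1911.02710.
\bibitem{KB} S. Kumei and G. Bluman, When nonlinear differential equations are equivalent to linear differential equations, \emph{SIAM J. Appl. Math.} 42 (1982), 1157--1173.
\bibitem{MM} P. W. Michor and D. Mumford, A zoo of diffeomorphism groups on $\R^n$, \emph{Ann. Global Anal. Geom.} 44 (2013), 529--540.
\bibitem{Ni} N. V. Nikolenko, The method of Poincar\'e normal forms in problems of integrability of equations of evolution type, \emph{Russian Math. Surveys} 41:5 (1986), 63--114.
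\bibitem{RS} A. A. Rosly and K. G. Selivanov, On amplitudes in the self-dual sector of Yang--Mills theory, \emph{Phys. Lett. B} 399 (1997), 135--140.
\bibitem{ST} J. C. H. Simon and E. Taflin, The Cauchy problem for non-linear Klein--Gordon equations, \emph{Comm. Math. Phys.} 152 (1993), 433--478.
\bibitem{ZS} V. E. Zakharov and E. I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, \emph{Physica D} 29 (1988), 283--320.
\end{thebibliography}

\end{document}
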